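\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Half-wave blow-up with an arbitrary profile]{Blow-up with an arbitrary asymptotic profile for the mass-critical half-wave equation}
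\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every function $z^*\in H^{1/2}(\R)$ is the asymptotic profile of a Bourgain--Wang type blow-up solution of the $L^2$-critical focusing half-wave equation. The energy can be any number larger than $E(z^*)$, and the momentum is arbitrary. All these solutions are unstable. Kim, Kwon and Park had obtained such solutions for special small Schwartz profiles that vanish to high order at the blow-up point. We need no smallness, flatness, symmetry or additional regularity. The proof computes how the concentrating soliton scatters the radiation near the edge of the continuous spectrum, and controls the error by an adiabatic invariant of the linearized flow. A coercivity theorem of Park is used to exclude a threshold resonance. It is not needed when $\int|z^*|^2|x|^{-1}dx<\infty$.
\end{abstract}

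\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
The $L^2$-critical focusing half-wave equation on the line is
\begin{equation}\tag{HW}\label{HW}
i\partial_tu=Du-|u|^2u,\qquad \widehat{Df}(\xi)=|\xi|\hat f(\xi).
\end{equation}
It conserves
\[
M(u)=\int|u|^2,\qquad P(u)=-i\int u_x\bar u,\qquad E(u)=\frac12\int|D^{1/2}u|^2-\frac14\int|u|^4.
\]
The scaling $u\mapsto\mu^{1/2}u(\mu t,\mu x)$ preserves $M$ and multiplies $E$ and $P$ by $\mu$. Let $Q$ be the ground state, the positive even solution of $DQ+Q=Q^3$ whose uniqueness was proved by Frank and Lenzmann \cite{FL}. Solutions with $M(u)<M(Q)$ are global. Krieger, Lenzmann and Rapha\"el \cite{KLR} found solutions of mass $M(Q)$ that concentrate $Q$ at the scale $t^2$ as $t\to0^-$.

A \emph{Bourgain--Wang type solution} concentrates $Q$ at the same rate and leaves behind a function $z^*$, its \emph{asymptotic profile}. We ask which $z^*$ can occur.

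\subsection{Main result}
Kim, Kwon and Park \cite{KKP} realized certain small Schwartz functions as profiles. These are selected by a Borsuk--Ulam argument so that all space-time derivatives of order at most $32$ of their evolution vanish at the origin. We show that the whole energy space occurs. The universal constant $e_1>0$ is defined in Section~\ref{sec:prelim}.

\begin{theorem}[Arbitrary asymptotic profile]\label{thm1}
Let $z^*\in H^{1/2}(\R)$, $E_0>E(z^*)$ and $P_0\in\R$, and put $\lambda^*=(E_0-E(z^*))/(2e_1)$. There are $t_1<0$, a solution $u\in C([t_1,0);H^{1/2})$ of \eqref{HW}, and continuous functions
\[
\lambda(t)=(\lambda^*+o(1))t^2,\qquad \gamma(t)=-\frac{1+o(1)}{\lambda^*t}\qquad(t\to0^-)
\]
such that
\[
\Big\|u(t)-\frac{e^{i\gamma(t)}}{\lambda(t)^{1/2}}Q\Big(\frac{\cdot}{\lambda(t)}\Big)-z^*\Big\|_{L^2}\le C|t|^{1/2}.
\]
Moreover $|t|\,\|D^{1/2}u(t)\|_{L^2}\to(\lambda^*)^{-1/2}\|D^{1/2}Q\|_{L^2}$, and
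\[
M(u)=M(Q)+M(z^*),\qquad E(u)=E_0,\qquad P(u)=P_0.
\]
\end{theorem}

\begin{theorem}[Instability]\label{thm2}
The solution $u$ of Theorem~\ref{thm1} can be chosen so that there are smooth solutions $u_n$ of \eqref{HW} on the whole interval $[t_1,-t_1]$ with $u_n(t)\to u(t)$ in $H^{1/2}$ for every $t\in[t_1,0)$.
\end{theorem}

\begin{remark}[The spectral input]\label{rem:input}
We use a computer-assisted theorem of Park \cite{Park}, restated as Theorem~\ref{thm:park}, and only to prove Lemma~\ref{lem:nores}. Both of our theorems are proved without it when
\begin{equation}\label{hardy}
\int\frac{|z^*(x)|^2}{|x|}\,dx<\infty.
\end{equation}
This covers every $z^*\in H^\sigma$, $\sigma>1/2$, with $z^*(0)=0$, of any size. In particular it covers all the profiles of \cite{KKP}.
\end{remark}

\subsection{Previous results}
For the mass-critical NLS, Bourgain and Wang \cite{BW} constructed solutions with smooth profiles that are flat at the blow-up point. Merle, Rapha\"el and Szeftel \cite{MRS} proved their instability, and R\"ockner, Su and Zhang \cite{RSZ} treated several bubbles. Martel and Naumkin \cite{MN} obtained a particular non-flat profile in dimension one. Blow-up with prescribed radiation has also been constructed for wave maps \cite{JLR} and for the Chern--Simons--Schr\"odinger equation \cite{KKO}. In those two works the radiation determines the rate.

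For \eqref{HW}, the existence of Bourgain--Wang type solutions was raised in \cite{KLR} and established, together with instability, in \cite{KKP}. That is the closest earlier work. Cao, Su and Zhang \cite{CSZ} constructed multi-bubble solutions without radiation. More recently, Park \cite{Park} proved blow-up for even data with negative energy and mass slightly above $M(Q)$, and Kim, Kwon and Park \cite{KKP2} proved a log-log upper bound on the rate in that regime.

\subsection{Discussions on main results}

\emph{1. Method and novelties.}
We keep the backward compactness scheme of \cite{RS,KLR} and the regularization by a small mass defect of \cite{MRS,KKP}. Two ingredients are different. We include the wave scattered by the soliton in the approximate solution, instead of making the interaction small. We also replace the energy--virial functional of those papers by an almost conserved form at the level of $L^2$, which is what allows rough profiles. Its first-order correction is borrowed from linear adiabatic theory \cite{Nen}. The analysis at the threshold follows the method of Jensen and Nenciu \cite{JN}.

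\emph{2. What is not claimed.}
We do not prove uniqueness. For its special profiles, \cite{KKP} also obtains $H^{1/2+}$ regularity and an exact phase $\gamma^*/t$. We prove neither. A formal computation suggests that both fail when $z^*(0)\ne0$, because of corrections of relative size $1/|\log|t||$.

\subsection{Strategy of the proof}
Write $u$ as a modulated profile $Q_b$ plus a remainder $\epsilon$ that contains all the radiation. In the frame of the soliton, the law $\lambda\sim t^2$ persists if the local norm of $\epsilon$, divided by $|t|$, is small in $L^2(dt/|t|)$. The free radiation fails this test, since its local size is $|t|\,|z^*(0)|$ when $z^*$ is smooth.

\textbf{1. Approximate radiation.}
Seen from the soliton, the radiation oscillates at the edge of the continuous spectrum. The Green function of $D$ is logarithmic. So, in the absence of a resonance, the scattered wave cancels the incoming one near the soliton, up to a factor $1/|\log|t||$. By Hardy's inequality this gain suffices for every $z^*\in H^{1/2}$. We compute the scattered wave by Fourier analysis in the rescaled time. The variation of $\lambda$ leads to one scalar equation, which we solve by contraction.

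\textbf{2. The action.}
The linearized flow conserves a nonnegative form $N$ that differs from the mass by a localized form. Applied to $\epsilon$, it shows that the soliton and the radiation exchange little mass. Applied to the difference between $\epsilon$ and the approximate radiation, it bounds that difference in $L^2$.

\textbf{3. Bootstrap.}
Conservation of energy then controls the $H^{1/2}$ norm. The estimates are uniform for profiles in a compact subset of $H^{1/2}$, so we may approximate $z^*$ by smooth flat functions and pass to the limit.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notations.}
We write $(f,g)=\int f\bar g$, $(f,g)_r=\Re(f,g)$, $\Lambda=\frac12+y\partial_y$, and
\[
\|f\|=\|f\|_{L^2},\qquad \|f\|_a=\|f\|_{L^2_a}=\|\jp y^af\|,\qquad \|f\|_\loc=\|f\|_{-2/3}.
\]
The sharp Fourier projections are $P_{\le\nu}$ and $P_{>\nu}$. We fix an even $\theta_1\in C_c^\infty$ equal to $1$ on $[-1,1]$, and the exponent $p=1000$.

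\medskip\noindent\textbf{Cauchy theory.}
By \cite[Theorem D.1]{KLR}, data in $H^k$, $k\ge1/2$, generate a unique solution in $C_tH^k$. It conserves $M,E,P$ and continues as long as its $H^{1/2}$ norm is bounded. Uniqueness also holds for weak solutions in $L^\infty_tH^{1/2}$, by Yudovich's argument. Indeed, $\|f\|_{L^q}\lesssim\sqrt q\|f\|_{H^{1/2}}$ gives $|\frac d{dt}\|u-v\|^2|\lesssim q\|u-v\|^{2-2/q}$, and one lets $q\to\infty$.

\medskip\noindent\textbf{Linearized operator.}
Let $Lf=Df+f-2Q^2f-Q^2\bar f$. It acts on real parts by $L_+=D+1-3Q^2$ and on imaginary parts by $L_-=D+1-Q^2$. We take the following facts from \cite[Proposition 4.1, Lemma B.4]{KLR} and \cite[Section 2, Proposition 3.3]{KKP}. There are real even functions $S_1,\rho_1$ and a real odd function $G_1$ with
\begin{gather*}
L_-Q=L_+Q'=0,\quad L_+\Lambda Q=-Q,\quad L_-S_1=\Lambda Q,\quad L_+\rho_1=S_1,\quad L_-G_1=-Q',\\
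e_1:=(\Lambda Q,S_1)=-(Q,\rho_1)>0,\qquad (Q',G_1)<0.
\end{gather*}
The functions $Q,S_1,G_1,\rho_1$ lie in every $H^k$. They remain $O(\jp y^{-2})$ after applying at most two of the operators $\Lambda,\partial_y$. Put
\[
\cK=\operatorname{span}_\R\{iQ,\Lambda Q,iS_1,\rho_1,Q',iG_1\},\qquad \cX=\{f\in L^2:(f,ik)_r=0\ \ \forall k\in\cK\}.
\]
Then $L^2=\cK\oplus\cX$, both spaces are invariant under $iL$, and
\begin{equation}\label{coer}
(Lf,f)_r\gtrsim\|f\|_{H^{1/2}}^2\qquad(f\in\cX\cap H^{1/2}).
\end{equation}
Let $\Pi$ be the projection onto $\cK$ along $\cX$. It satisfies $\|\Pi f\|\lesssim\|f\|_{-1}$.

The three lemmas below are proved in Appendix~\ref{app}.

\begin{lemma}[The action]\label{lem:N}
There are bounded symmetric real bilinear forms $N,N_1$ on $L^2$ with the following properties. Write $B(f,g)=N(f,g)-(f,g)_r$, $N(f)=N(f,f)$, and likewise for $B$ and $N_1$.
\begin{enumerate}
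\item $N(k,f)=0$ for $k\in\cK$, and $N(f)\sim\|(1-\Pi)f\|^2$.
\item $|B(f,g)|\lesssim\|f\|_{-1}\|g\|_{-1}$. For $T\in\{\Lambda,\partial_y,i\}$, we have $|N(Tf,f)|\lesssim\|f\|_{-1}^2$ and $|N_1(Tf,f)|\lesssim\|f\|^2$.
\item $N(iLf,f)=0$ and $N_1(iLf,f)+N(\Lambda f+iL_1f,f)=0$, where $L_1f=-2iQS_1\bar f$.
\end{enumerate}
\end{lemma}

In (2) and (3), $f$ belongs to the domains of the operators involved. The differential identities deduced from them contain only bounded forms, so they extend to mild $L^2$ solutions by approximation.

\medskip\noindent\textbf{The threshold.}
On $\C^2$-valued functions, define
\[
\cV=Q^2\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad R_0(\omega)=\begin{pmatrix}(D-\omega)^{-1}&0\\0&(D+2+\omega)^{-1}\end{pmatrix},\qquad \one=\begin{pmatrix}1\\0\end{pmatrix}.
\]
For real $\omega$ we take boundary values from $\Im\omega<0$. We call $Q$ \emph{resonant} if the system
\begin{equation}\label{thr}
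DU=Q^2(2U+V),\qquad (D+2)V=Q^2(U+2V),\qquad \int Q^2(2U+V)=0
\end{equation}
has a solution with $U-1\in H^1$ and $V\in H^1$.

\begin{lemma}\label{lem:T}
There are $\omega_0\in(0,\frac12)$ and operators $\sT(\omega)$, continuous on $\{0<|\omega|\le\omega_0,\ \Im\omega\le0\}$ and holomorphic in its interior, such that $\Phi=\sT(\omega)\Xi$ solves $\Phi=\Xi+R_0(\omega)\cV\Phi$ and
\[
\|(\sT-1)\Xi\|_\loc\lesssim\frac{\|\Xi\|_{-2}}{|\omega|},\qquad \|\sT\one\|_\loc\lesssim1,\qquad \Big|\int(\cV\sT\one)_1\Big|\lesssim\frac1{|\log|\omega||}.
\]
If $Q$ is not resonant, then also $\|\sT\one\|_\loc\lesssim|\log|\omega||^{-1}$.
\end{lemma}

\begin{theorem}[{Park \cite[Theorem 1.2]{Park}}]\label{thm:park}
Let
\[
\mathbf H(f)=\|D^{1/2}f\|^2+\int y(Q^2)'\big(3(\Re f)^2+(\Im f)^2\big).
\]
There are $c,C>0$ such that every even $f\in H^{1/2}$ satisfies
\[
\mathbf H(f)\ge c\big(\|D^{1/2}f\|^2+\|f\|_{-2}^2\big)-C\big((f,Q)_r^2+(f,\Lambda Q)_r^2+(f,i\Lambda Q)_r^2+(f,i\Lambda^2Q)_r^2\big).
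\]
\end{theorem}

\begin{lemma}\label{lem:nores}
$Q$ is not resonant.
\end{lemma}

No assumption is made about eigenvalues, whether internal, embedded or at the threshold.

\section{Approximate solutions}

\subsection{The blow-up profile}
We only need the profile of \cite[Proposition 4.1]{KLR} to second order:
\[
Q_b=Q+ibS_1-b^2R_2,\qquad L_+R_2=\Lambda S_1-\tfrac12S_1-QS_1^2.
\]
The real even function $R_2$ has the same regularity and decay as $S_1$, and $\|S_1\|^2=2(Q,R_2)$. Hence
\begin{equation}\label{prof}
\begin{gathered}
\Psi_b:=\tfrac12b^2\partial_bQ_b-b\Lambda Q_b-i(DQ_b+Q_b-|Q_b|^2Q_b),\qquad |\Psi_b|+|\Lambda\Psi_b|\lesssim|b|^3\jp y^{-2},\\
M(Q_b)=M(Q)+O(b^4),\qquad E(Q_b)=\tfrac12e_1b^2+O(b^3),\qquad P(Q_b)=0.
\end{gathered}
\end{equation}
Let $L_bf=Df+f-2|Q_b|^2f-Q_b^2\bar f$, so that $L_b=L+bL_1+O(b^2\jp y^{-4})$. Differentiating the equation of $Q_b$ along the scaling group gives
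\begin{equation}\label{scal}
(L_b-ib\Lambda)\Lambda Q_b=-Q_b+ib\Lambda Q_b+O(b^2\jp y^{-2}).
\end{equation}

\subsection{Construction of the approximate radiation}
Fix a constant $C_0$. Consider $\lambda\in C^1((-\infty,0))$ with $t^2/2\le\lambda\le2t^2$, and put
\[
s=\int_{-\infty}^t\frac{dt'}{\lambda(t')}\sim\frac1{|t|},\qquad \beta=-\lambda_t=-\frac{\lambda_s}\lambda.
\]
We call $\lambda$ \emph{admissible} if
\begin{equation}\label{adm}
|\beta(s)|\le\frac{C_0}s,\qquad |\beta(s')-\beta(s)|\le C_0s^{-3/2}\jp{s'-s}^{1/2}\qquad(1\le s\le s'\le2s).
\end{equation}
Write $f^\circ(s,y)=\lambda^{1/2}f(t,\lambda y)$. Then
\begin{equation}\label{circ}
\lambda\big((i\partial_t-D)f\big)^\circ=(i\partial_s+i\beta\Lambda-D)f^\circ.
\end{equation}
In this section $\|\cdot\|_{(r)}$ is the norm of $L^r([t_1,0),dt/|t|)$. For $z\in H^{1/2}$ let $\tilde z(t)=e^{-itD}z+it|z|^2z$.

\begin{proposition}[Approximate radiation]\label{prop:rad}
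Let $\mathcal Z\subset H^{1/2}$ be compact and let $\varepsilon>0$. There is $t_1<0$ such that, for every $z\in\mathcal Z$ and every admissible $\lambda$, there are $L^2$-continuous functions $U,V$ and a $\C^2$-valued function $\Phi$ on $[t_1,0)$ with
\begin{equation}\label{R1}
\begin{aligned}
(i\partial_s+i\beta\Lambda-D)U+Q^2(2U+V)&=-\lambda(|z|^2z)^\circ+F_1,\\
(-i\partial_s-i\beta\Lambda-D-2)V+Q^2(U+2V)&=F_2,
\end{aligned}
\end{equation}
and, for $r\in\{2,4,p\}$,
\begin{gather}
\Big\|\frac{\|\Phi\|_\loc}{|t|}\Big\|_{(r)}+\Big\|\frac{\|(U,V)-\Phi\|_{-4}+\|F_1\|+\|F_2\|}{t^2}\Big\|_{(2)}\le\varepsilon,\label{R2}\\
\|U-z^\circ\|+\|V\|\le C|t|^{1/2}.\label{R3}
\end{gather}
If $z$ is a Schwartz function vanishing at $0$, then also
\begin{equation}\label{R4}
\|U-\tilde z^\circ\|+\|V\|\le C_z|t|^{5/4}.
\end{equation}
The constants $C$ and $C_z$ do not depend on $\varepsilon$ or $\lambda$. Lemma~\ref{lem:nores} is not needed if $\mathcal Z$ is also compact in $L^2(dx/|x|)$.
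\end{proposition}

We first prepare two lemmas. Take a smooth partition of unity $\chi_j=\chi(2^j|t|)$ with $\operatorname{supp}\chi\subset[\frac12,2]$. Let
\[
I_j=\{s:2^{-j-1}\le|t(s)|\le2^{-j+1}\}\subset[2^{j-2},2^{j+2}].
\]
All dyadic indices of time are at least a large integer $j_0$. A multiplier $m(i\partial_s)$ multiplies $e^{-i\omega s}$ by $m(\omega)$. For functions of $s$ with values in a Hilbert space, put
\begin{gather*}
[f]_{r,j}=\Big(\int_{I_j}|sf|^r\frac{ds}s\Big)^{1/r},\qquad \|f\|_{X_j'}=2^{j/2}\|f\|_{L^2}+2^{3j/2}\|\partial_sf\|_{L^2},\\
\|f\|_{X_j}=2^{j/2}\big\|\min(\jp{2^j\omega},2^j)^{\frac12-\frac1p}\hat f(\omega)\big\|_{L^2}.
\end{gather*}
Fix $\theta\in C_c^\infty((-\omega_0,\omega_0))$ equal to $1$ on $[-\omega_0/2,\omega_0/2]$. We also write $\theta$ for $\theta(i\partial_s)$.

\begin{lemma}\label{lem:mult}
Let $m(\omega)$ be a bounded operator-valued function on the half-disc of Lemma~\ref{lem:T}, continuous there and holomorphic inside. Let $f$ be supported in $I_j$, and let $g=(\theta m)(i\partial_s)f$. Then
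\[
[g]_{p,k}\lesssim\Gamma_{jk}\|f\|_{X_j},\qquad \Gamma_{jk}=\begin{cases}2^{(k-j)/2},&k\le j+5,\\2^{-10k},&k>j+5.\end{cases}
\]
If $\|m(\omega)\|\lesssim|\log|\omega||^{-1}$, then $\|f\|_{X_j}$ may be replaced by $j^{-1}\|f\|_{X_j'}$.
\end{lemma}

\begin{proof}
Plancherel's theorem and the embedding $H^{1/2-1/p}\subset L^p$ give $\|g\|_{L^p}\lesssim2^{j/p-j}\|f\|_{X_j}$. This settles $k\le j+5$. The logarithmic variant follows from $\jp{2^j\omega}^{-1/2}|\log|\omega||^{-1}\lesssim1/j$.

For $k>j+5$, apply Stokes' formula in the lower half-disc with an almost analytic extension of $\theta$. It shows that the kernel $\int\theta m\,e^{-i\omega\sigma}d\omega$ decays faster than any power as $\sigma\to+\infty$.
\end{proof}

A free wave $g(t)=e^{-itD}g$ is a sum of two translating functions, so $\sup_x\|g(\cdot,x)\|_{L^2_t}\lesssim\|g\|$. Since $\lambda\sim4^{-j}$ on $I_j$, we get the trace estimate
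\begin{equation}\label{trace}
\|g^\circ(\cdot,0)\|_{L^2(I_j)}+\|g^\circ\|_{L^2(I_j;L^2_{-2/3})}\lesssim\|g\|.
\end{equation}
The same bound holds for $e^{-isD}g$.

Next we compare the true propagator with the one in which $\lambda$ is frozen. The kernel of $e^{i\sigma D}\theta_1(D)$ is
\[
K(\sigma,y)=\kappa(\sigma+y)+\kappa(\sigma-y),\qquad \kappa(r)=\frac1{2\pi}\int_0^\infty e^{i\xi r}\theta_1(\xi)\,d\xi.
\]
Here $\kappa$ is smooth, and $\kappa(r)-i/(2\pi r)$ decays rapidly at infinity with all its derivatives. For $s'>s$ put
\[
\sigma=s'-s,\qquad \mu=\frac{\lambda(s')}{\lambda(s)},\qquad \sigma^*=\frac{t(s')-t(s)}{\lambda(s')}.
\]
Given a scalar source $J(s,y)$, let $q=\int J\,dy$ and define
\begin{align*}
\psi(s,y)&=-i\int_s^\infty\!\!\int\mu^{-1/2}K(\sigma^*,y/\mu-y')J(s',y')\,dy'ds',\\
\psi_0(s,y)&=-i\int_s^\infty\!\!\int K(\sigma,y-y')J(s',y')\,dy'ds',\\
\cE q(s)&=\int_s^\infty\cE(s,s')q(s')\,ds',\qquad \cE(s,s')=-2i\big(\mu^{-1/2}\kappa(\sigma^*)-\kappa(\sigma)\big).
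\end{align*}
The function $\psi$ is the rescaled Duhamel integral from $t=0$. By \eqref{circ}, it solves $(i\partial_s+i\beta\Lambda-D)\psi=-\theta_1(D)J$. Similarly $\psi_0=\theta_1(D)(D-i\partial_s)^{-1}J$, with the boundary value from $\Im\omega<0$.

\begin{lemma}\label{lem:ker}
Measure $J$ in $L^2_3$. Then
\begin{gather}
\|\chi_k\cE q\|_{X_k'}\lesssim\sum_{j\ge k}2^{k-j}[q]_{2,j},\qquad \sup_{I_k}\|\psi\|\lesssim\sum_{j\ge k}2^{-j/2}[J]_{2,j},\label{k1}\\
2^{3k/2}\|\psi-\psi_0-\cE q\|_{L^2(I_k;L^2_{-4})}\lesssim\sum_{j\ge k}2^{(k-j)/2}[J]_{2,j}.\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
For $\sigma\ge s$ we have $\mu\sim(s/s')^2$ and $\sigma^*\sim s'^2/s$. For $\sigma\le s$ we have $\mu\sim1$, $\sigma^*\sim\sigma$ and $|\mu-1|+|\sigma^*/\sigma-1|\lesssim\sigma/s$. If $1\le\sigma\le s$, then \eqref{adm} gives more precisely
\[
\mu=1-\beta(s)\sigma+O((\sigma/s)^{3/2}),\qquad \sigma^*/\sigma=1+\tfrac12\beta(s)\sigma+O((\sigma/s)^{3/2}).
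\]
Thus $|\cE(s,s')|\lesssim1/s'$. Also $\cE(s,s)=0$ and
\[
\tfrac i2\partial_s\cE=-\tfrac12\beta(s)\mu^{-1/2}\kappa(\sigma^*)-\mu^{-3/2}\kappa'(\sigma^*)+\kappa'(\sigma).
\]
When $\kappa$ is replaced by $i/(2\pi r)$, the terms of sizes $\sigma^{-2}$ and $\beta/\sigma$ cancel. Therefore
\[
|\partial_s\cE|\lesssim s^{-3/2}\jp\sigma^{-1/2}+s^{-1}\jp\sigma^{-2}\quad(\sigma\le s),\qquad |\partial_s\cE|\lesssim(ss')^{-1}\quad(\sigma\ge s).
\]
Young's inequality yields the first bound in \eqref{k1}. The second is the dual of \eqref{trace}.

For \eqref{k2}, let $K^0(\sigma,y)=K(\sigma,y)-K(\sigma,0)$. Up to the factor $-i$, the kernel to be estimated is
\[
\Delta=\mu^{-1/2}K^0(\sigma^*,y/\mu-y')-K^0(\sigma,y-y').
\]
Suppose first that $|y|,|y'|\le2^{k/2}$, and put $\ell=\jp y+\jp{y'}$. We claim that
\[
|\Delta|\lesssim\frac{\ell^2}s\sum_{a\in\{0,\pm1\}}\jp{\sigma+a(y-y')}^{-2}\quad(\sigma\le s),\qquad |\Delta|\lesssim\frac{\ell^2}{s^2s'}\quad(\sigma\ge s).
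\]
For $\sigma\gg\ell$ this follows from the bound $|K^0|+|\sigma\partial_\sigma K^0|+|y\partial_yK^0|\lesssim y^2\sigma^{-3}$, valid for $|y|\le\sigma/2$. For $\sigma\lesssim\ell$, the arguments of $\kappa$ move by $O(\ell^2/s)=O(1)$, and the mean value theorem applies. Since $\jp y^{-2}\in L^2$ and $\int\jp{y'}^2|J|\lesssim\|J\|_3$, Minkowski's and Young's inequalities give \eqref{k2} for this region.

In the other regions we estimate the three terms separately. Let $J$ be supported in $I_j$. By \eqref{trace} and Minkowski's inequality, the $L^2(I_k;L^2_{-1})$ norms of $\psi$ and $\psi_0$ are $O(\|J\|_{L^1L^2})$. If $j>k+2$ they are also $O(\|J\|_{L^2L^2_1})$, by \eqref{trace} and its dual. Restricting to $|y'|>2^{k/2}$ gains the factors $2^{-3k/2}$ and $2^{-k}$ in these two bounds. Restricting to $|y|>2^{k/2}$ gains $2^{-3k/2}$ from the weight. For $\cE q$, use $|\cE|\lesssim1/s'$; the two restrictions gain $2^{-5k/4}$ and $2^{-7k/4}$. All these contributions satisfy \eqref{k2}.
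\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rad}]
\textbf{Step 1. The free radiation.}
For $k\ge0$ let $z_{(k)}=P_{>2^k}P_{\le2^{k+1}}z$ and $c_k=2^{k/2}\|z_{(k)}\|$. Put
\[
\fc_j=2^{-j/4}+\sum_{k\ge0}\big(2^{-|k-j|/p}+2^{-|k-2j|/p}\big)c_k,\qquad a_j=|P_{\le2^j}z(0)|.
\]
Then $(\fc_j)\in\ell^2$. Since $a_j\lesssim\|z\|+\sum_{k\le j}c_k$, Hardy's inequality gives $(a_j/j)\in\ell^2$. Moreover $a_j\lesssim\fc_j+2^j\int_{|x|\le2^{-j}}|z|$, so $(a_j)\in\ell^2$ if $z\in L^2(dx/|x|)$.

Let $\vartheta_j=1/j$ if Lemma~\ref{lem:nores} is used. Let $\vartheta_j=1$ otherwise, in which case $\mathcal Z$ is compact in $L^2(dx/|x|)$. By compactness,
\[
\varepsilon_0:=\Big(\sum_{j\ge j_0}\fc_j^2+\vartheta_j^2a_j^2\Big)^{1/2}\to0\quad\text{as }j_0\to\infty,\text{ uniformly on }\mathcal Z.
\]
We will take $t_1=-2^{-j_0-12}$. Call a function $g$ \emph{acceptable} if
\[
\sum_{k\ge j_0+10}2^{3k}\|g\|^2_{L^2(I_k;L^2_{-4})}\lesssim\varepsilon_0^2.
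\]
Since the kernel of $\theta$ is a Schwartz function, its tails between non-neighbouring intervals $I_j$ are always acceptable below.

With $\omega_1=\omega_0/16$, define
\[
Z_j^l=P_{\le2^j}\tilde z(t),\qquad Z_j^m=P_{>2^j}P_{\le\omega_14^j}e^{-itD}z,\qquad Z=\sum_{j\ge j_0}\chi_j(Z_j^l+Z_j^m).
\]
We have $\||z|^2z\|_{H^{1/4}}\lesssim1$, and $\sum\chi_j'=0$ on $[t_1,0)$. Hence, on $I_j$,
\begin{equation}\label{Z}
\|(i\partial_t-D)Z+|z|^2z\|\lesssim\fc_j,\qquad \|Z-z\|\lesssim|t|^{1/2}\qquad(t\ge t_1).
\end{equation}
Bernstein's inequality gives, on $I_j$,
\begin{equation}\label{Zl}
2^{-j}\|\nabla_{t,x}Z_j^l\|_{L^\infty}+\|Z_{j+1}^l-Z_j^l\|_{L^\infty}\lesssim\fc_j,\qquad |Z_j^l(t,0)|\lesssim a_j+\fc_j.
\end{equation}

\textbf{Step 2. The incoming field.}
To compensate the pole of $\sT$, we write the nonconstant part of the incoming field as a time derivative. Let $Y_j=(Z_j^m)^\circ$, $H_j=\partial_yD^{-1}Y_j$ and $\Omega_j=\{|y|\le2^{j/3}\}$. Define
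\begin{gather*}
\alpha_j=\chi_j(Z_j^l)^\circ\big|_{y=0},\qquad \alpha_j'=\chi_jY_j\big|_{y=0},\qquad \cI_j=\chi_j1_{\Omega_j}\int_0^yH_j,\\
\Xi=\sum_{j\ge j_0}(\alpha_j+\alpha_j'+i\partial_s\cI_j).
\end{gather*}
By \eqref{circ},
\begin{gather*}
i\partial_s\cI_j=1_{\Omega_j}(\chi_jY_j-\alpha_j')+r_j,\\
r_j=i1_{\Omega_j}\Big[(\partial_s\chi_j+\tfrac12\beta\chi_j)\int_0^yH_j-\beta\chi_jyH_j\Big].
\end{gather*}
Since $\|Z_j^m\|\lesssim2^{-j/2}\fc_j$, the trace estimate and Hardy's inequality $\|\int_0^yf\|_{-5/3}\lesssim\|f\|_\loc$ give
\[
\|r_j\|_{L^2L^2_{-5/3}}\lesssim2^{-3j/2}\fc_j,\qquad \|r_j\|_{X_j(L^2_{-2/3})}\lesssim\fc_j.
\]
Now let $g$ be a free wave at frequency about $2^k$, $k\ge j$, with $\|g\|\le2^{-k/2}c_k$. On $\Omega_j$ we have $|\beta y|\lesssim1$. So \eqref{circ} and \eqref{trace} bound $1_{\Omega_j}\partial_s(\chi_jg^\circ)$ in $L^2L^2_{-2/3}$ by $C2^{k-2j}\|g\|$. By interpolation,
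\[
\|1_{\Omega_j}\chi_jg^\circ\|_{X_j(L^2_{-2/3})}\lesssim2^{-(k-j)/p}c_k,
\]
and the same holds for the trace at $y=0$. Summing in $k$ and using \eqref{Zl}, we obtain
\begin{equation}\label{atoms}
\begin{gathered}
\|\alpha_j\|_{X_j'}\lesssim a_j+\fc_j,\\
\|\alpha_j'\|_{X_j}+\|\cI_j\|_{X_j(L^2_{-2})}+\|\partial_s\cI_j\|_{X_j(L^2_{-2/3})}\lesssim\fc_j.
\end{gathered}
\end{equation}
If $z$ is Schwartz and vanishes at $0$, all four norms are $O_z(2^{-j})$.

We claim that $Z^\circ-\theta\Xi$ is acceptable. Let $\alpha=\sum\alpha_j$. Both $Z^\circ$ and $\Xi$ differ from $\alpha+\sum\chi_jY_j$ by sums of terms supported in $I_j$, of norm $O(2^{-3j/2}\fc_j)$ in $L^2L^2_{-4}$. For $Z^\circ$ this follows from \eqref{Zl}. For $\Xi$ it follows from the bound on $r_j$ and from $\|1_{\Omega_j^c}f\|_{-4}\le2^{-10j/9}\|f\|_\loc$. It remains to apply $1-\theta$ to $\alpha$ and to $\chi_jY_j$.

Write $\alpha=\lambda^{1/2}A$. On $I_k$ with $k\ge j_0+2$, \eqref{Zl} gives $|A|\lesssim k$ and $|A_s|\lesssim2^{-k}\fc_k$. Together with \eqref{adm}, this yields
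\[
|\alpha_s(s')-\alpha_s(s)|\lesssim4^{-k}\fc_k\jp{s'-s}^{1/2}\qquad(s\in I_k,\ |s'-s|\le s/2,\ k\ge j_0+10).
\]
The kernel of $\theta$ has integral one and first moment zero. Hence $|(1-\theta)\alpha|\lesssim4^{-k}\fc_k$ on $I_k$, which is acceptable.

The function $g=\chi_jY_j$ has spatial frequencies at most $\omega_0/2$, so $\theta(D)g=g$. It solves
\[
(i\partial_s-D)g=f:=-i\beta\Lambda g+i(\partial_s\chi_j)Y_j.
\]
By Duhamel's formula, $g(s-\sigma)-e^{i\sigma D}g(s)$ is an integral of translates of $e^{i\sigma'D}f$ over $|\sigma'|\le|\sigma|$. We have $e^{i\sigma D}\Lambda=(\Lambda+i\sigma D)e^{i\sigma D}$, and $e^{i\sigma D}$ has norm $O(\jp\sigma)$ on $L^2_{-1}$. Applying \eqref{trace} to $Y_j$, $\partial_yY_j$ and $DY_j$, we get
\[
\|e^{i\sigma D}f\|_{L^2L^2_{-2}}\lesssim\jp\sigma^22^{-3j/2}\fc_j.
\]
Integration against the kernel of $\theta$ gives $\|(1-\theta)g\|_{L^2L^2_{-2}}\lesssim2^{-3j/2}\fc_j$. This proves the claim.

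\textbf{Step 3. The scattered field.}
We look for scalar functions $h_k$, supported in $I_k$, such that
\begin{equation}\label{fix}
\begin{gathered}
h=\sum_{k\ge j_0}h_k,\qquad \Phi=(\theta\sT)(i\partial_s)\big[(\Xi+h)\one\big],\qquad J=\cV\Phi,\\
q=\int J_1\,dy,\qquad h_k=\chi_k\cE q.
\end{gathered}
\end{equation}
Use the norm $(\sum4^{\varsigma k}\|h_k\|^2_{X_k'})^{1/2}$, with $\varsigma=0$ or $\varsigma=3/4$. The multiplier that sends $h$ to $q$ is $O(|\log|\omega||^{-1})$ by Lemma~\ref{lem:T}. By Lemma~\ref{lem:mult}, \eqref{k1} and Schur's test, the linear part of the map \eqref{fix} has norm $O(1/j_0)$. So it is a contraction for large $j_0$.

To estimate the contribution of $\Xi$, apply Lemma~\ref{lem:mult} to $\alpha_j$ and $\alpha_j'$ with the multiplier $\sT\one$. Apply it to $i\partial_s\cI_j$ with the multiplier $1$, and to $\cI_j$ with the multiplier $\omega(\sT-1)$. By Lemma~\ref{lem:T} and \eqref{atoms}, the solution of \eqref{fix} satisfies
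\begin{equation}\label{Phi}
\sum_{k\ge j_0}\|h_k\|_{X_k'}^2+[\Phi]_{p,k}^2+[J]_{p,k}^2\lesssim\varepsilon_0^2.
\end{equation}
Here $\Phi$ is measured in $L^2_{-2/3}$ and $J$ in $L^2_3$. By Plancherel's theorem, $\Phi$ and $J$ are also square integrable on the whole $s$-axis, with norms $O(\varepsilon_0)$. If $z$ is Schwartz and vanishes at $0$, the choice $\varsigma=3/4$ gives $[J]_{p,k}\lesssim_z2^{-3k/4}$, uniformly in $j_0$.

\textbf{Step 4. Conclusion.}
Let $\psi,\psi_0$ be associated with the source $J_1$. Define
\begin{gather*}
U_e=(1-\theta_1(D))(D-i\partial_s)^{-1}J_1,\qquad V=(D+2+i\partial_s)^{-1}J_2,\\
U=Z^\circ+\psi+U_e.
\end{gather*}
The time frequencies of $J$ lie in $[-\omega_0,\omega_0]$, so the first two operators are elliptic. It follows that
\begin{equation}\label{ell}
\|(U_e,V)(s)\|+\|\Lambda(U_e,V)(s)\|\lesssim\int\jp{s-s'}^{-20}\|J(s')\|_1\,ds'.
\end{equation}
The equation $\Phi=\theta(\Xi+h)\one+R_0(i\partial_s)J$ says that $\Phi_2=V$ and $\Phi_1=\theta(\Xi+h)+\psi_0+U_e$. Hence, for $t\ge t_1$,
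\[
U-\Phi_1=(Z^\circ-\theta\Xi)+(1-\theta)h+(\psi-\psi_0-\cE q).
\]
The three terms are acceptable. For the first this is Step 2. For the second use $\|(1-\theta)h_k\|_{L^2}\lesssim\|\partial_sh_k\|_{L^2}$. For the third use \eqref{k2}.

The system \eqref{R1} holds with
\begin{align*}
F_1&=\lambda\big((i\partial_t-D)Z+|z|^2z\big)^\circ+i\beta\Lambda U_e+2Q^2(U-\Phi_1),\\
F_2&=-i\beta\Lambda V+Q^2(U-\Phi_1).
\end{align*}
So \eqref{Z}, \eqref{Phi} and \eqref{ell} give \eqref{R2} with $C\varepsilon_0$ in place of $\varepsilon$, and we choose $j_0$ large. Finally, \eqref{R3} and \eqref{R4} follow from \eqref{k1}, \eqref{ell} and \eqref{Z}, since $\|Z-\tilde z\|=O_z(t^2)$ for Schwartz $z$.
\end{proof}

\section{Modulation analysis}

\subsection{Set up of the modulation analysis}
By scaling we assume $E_0-E(z^*)=2e_1$, that is, $\lambda^*=1$.

The space $C_c^\infty(\R\setminus\{0\})$ is dense in $H^{1/2}$ and in $H^{1/2}\cap L^2(dx/|x|)$. The functional $z\mapsto Dz(0)$ is unbounded for both norms. So we can choose
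\[
z_n\in C_c^\infty(\R\setminus\{0\}),\qquad Dz_n(0)=0,\qquad z_n\to z^*\text{ in }H^{1/2},
\]
with convergence also in $L^2(dx/|x|)$ if \eqref{hardy} holds. Let $\mathcal Z=\{z_n\}\cup\{z^*\}$.

From now on, implicit constants may depend on $\mathcal Z$ and $P_0$, but not on $n$, unless we write $O_n$. Choose $t_n<0$ so close to $0$ that each of the finitely many quantities $O_n(|t_n|^a)$, $a>0$, below tends to zero. Put
\[
\eta=\eta_n=t_n^2/n,\qquad \tau(t)=(t^2+\eta)^{1/2}.
\]

For parameters $(\lambda,b,x_c,\gamma)$, write $f^\sharp(x)=\lambda^{-1/2}e^{i\gamma}f((x-x_c)/\lambda)$, and let $\flat$ be the inverse operation. We decompose
\begin{equation}\label{dec}
\begin{gathered}
u_n=(Q_b+\epsilon)^\sharp,\\
(\epsilon,i\Lambda Q_b)_r=(\epsilon,S_1)_r=(\epsilon,i\rho_1)_r=(\epsilon,G_1)_r=0.
\end{gathered}
\end{equation}
The matrix of pairings of $iS_1,\Lambda Q,iQ,Q'$ with $i\Lambda Q,S_1,i\rho_1,G_1$ is invertible. By the implicit function theorem, the decomposition continues along a smooth solution, with $C^1$ parameters, as long as $|b|+\|\epsilon\|_\loc$ is small. No smallness of $\|\epsilon\|$ is needed.

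Let $u_n$ be the solution whose data at $t=0$ are given by \eqref{dec} with
\[
(\lambda,b,x_c,\gamma)(0)=(\eta,0,0,0),\qquad \epsilon(0)=z_n^\flat+k_n.
\]
Here $k_n\in\cK$ is determined by the four conditions in \eqref{dec} and by
\begin{equation}\label{data}
(\epsilon(0),Q)_r=-2e_1\eta,\qquad (\epsilon(0),iQ')_r=-\tfrac12\eta\,(P_0-P(z^*)).
\end{equation}
Since $z_n$ vanishes near $0$, its contribution to these six pairings is $O_n(\eta^{3/2})$. Hence $\|k_n\|\lesssim\eta$ and $\|\epsilon(0)\|_\loc=O_n(\eta^{2/3})$. Expanding the conserved quantities as in \eqref{EP} below, we find
\begin{equation}\label{lim}
M(u_n)\to M(Q)+M(z^*),\qquad E(u_n)\to E_0,\qquad P(u_n)\to P_0.
\end{equation}

With $ds/dt=1/\lambda$, set
\[
m=(m_1,m_2,m_3,m_4)=\Big(b_s+\frac{b^2}2,\ \frac{\lambda_s}\lambda+b,\ \frac{(x_c)_s}\lambda,\ \gamma_s-1\Big)
\]
and $\mathcal G=m_2\Lambda+m_3\partial_y-im_4$. Then
\begin{equation}\label{eps}
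\epsilon_s=-iL_b\epsilon-b\Lambda\epsilon+\mathcal G(Q_b+\epsilon)-m_1\partial_bQ_b+\Psi_b+i\cR+i|\epsilon|^2\epsilon,
\end{equation}
where $\cR=2Q_b|\epsilon|^2+\overline{Q_b}\,\epsilon^2$. The two main unknowns are
\[
\varrho=\frac{\|\epsilon\|_\loc}\tau,\qquad \fd=(\epsilon,Q_b)_r-\tfrac12B(\epsilon)+2e_1\eta.
\]
From here on, $\|\cdot\|_{(r)}$ is the $L^r(dt/\tau)$ norm on the time interval under consideration.

\subsection{The main bootstrap lemma}

\begin{lemma}[Main bootstrap]\label{lem:boot}
For every small $\delta>0$ there is $t_1(\delta)<0$ such that the following holds for all large $n$. Suppose that $t_1(\delta)\le t_*<0$, that $u_n$ and \eqref{dec} exist on $[t_*,0]$, and that on this interval
\begin{gather}
|\lambda/\tau^2-1|+|b+2t|/\tau+|\fd|/\tau^2\le\delta,\label{B1}\\
\|\varrho\|_{(2)}+\|\varrho\|_{(4)}\le\delta,\label{B2}\\
\varrho\le\tau^{-1/p},\qquad \|\epsilon^\sharp\|_{H^{1/2}}\le\tau^{-2/p},\qquad \|\epsilon^\sharp-z_n\|\le\tau^{1/3}.\label{B3}
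\end{gather}
Then the same inequalities hold with the right-hand sides halved. Moreover,
\begin{equation}\label{out}
\begin{gathered}
|m|\lesssim\tau^2(1+\varrho^2),\qquad |x_c|\lesssim\tau^3,\\
\|\epsilon^\sharp-z_n\|\lesssim\tau^{1/2},\qquad \|\epsilon^\sharp-z_n\|^2_{H^{1/2}}\lesssim\delta+\varrho^2.
\end{gathered}
\end{equation}
\end{lemma}

\subsection{Proof of Theorems~\ref{thm1} and \ref{thm2}}
For large $n$, the hypotheses of Lemma~\ref{lem:boot} hold strictly near $t=0$. They bound $\|u_n\|_{H^{1/2}}$ and keep $|b|+\|\epsilon\|_\loc$ small. By continuity, \eqref{B1}--\eqref{out} therefore hold on $[t_1(\delta),0]$ for $n\ge n(\delta)$.

The function $\overline{u_n(-t)}$ is a solution with data of the same form, built on $\overline{z_n}$ and $-P_0$. Thus, after fixing one value of $\delta$, all $u_n$ with $n$ large exist on a common interval $[t_1,-t_1]$.

On compact subintervals of $[t_1,0)$, the $u_n$ are bounded in $H^{1/2}$, their time derivatives are bounded in $H^{-1/2}$, and the parameters are uniformly Lipschitz. Reduce $\gamma(t_1)$ modulo $2\pi$. Along a subsequence, the parameters converge locally uniformly, and $u_n(t)\rightharpoonup u(t)$ in $H^{1/2}$ locally uniformly in $t$. By Rellich's theorem $u$ is a weak solution. By uniqueness it belongs to $C([t_1,0);H^{1/2})$ and conserves $M,E,P$.

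In the limit, $u=(Q_b+\epsilon)^\sharp$ with
\[
\|\epsilon^\sharp-z^*\|\lesssim|t|^{1/2},\qquad \|\epsilon^\sharp\|_{H^{1/2}}\le|t|^{-2/p},\qquad |b|+|x_c|/\lambda+|\lambda\gamma_t-1|\lesssim|t|.
\]
Since \eqref{B1} holds near $t=0$ for every $\delta$, we have $\lambda/t^2\to1$. This proves the asymptotics in Theorem~\ref{thm1}. The formula for $M(u)$ follows, because $Q^\sharp\rightharpoonup0$ in $L^2$.

It remains to identify $E(u)$ and $P(u)$. Fix $\delta$ and an interval $[2t',t']\subset[t_1(\delta),0)$. By \eqref{B2}, it contains times $t_n'$ with $\varrho(t_n')\lesssim\delta$. We may assume that $t_n'\to t''$. Then $g_n=u_n(t_n')-u(t'')$ tends weakly to zero, and \eqref{out} gives $\limsup\|g_n\|_{H^{1/2}}^2\lesssim\delta$. By the Brezis--Lieb lemma,
\[
E(u_n)=E(u)+E(g_n)+o(1),\qquad P(u_n)=P(u)+P(g_n)+o(1).
\]
With \eqref{lim}, this gives $|E(u)-E_0|+|P(u)-P_0|\lesssim\delta$. Since $\delta$ is arbitrary, Theorem~\ref{thm1} follows.

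Finally, $M(u_n)\to M(u)$, so $u_n(t)\to u(t)$ in $L^2$ and hence in $L^4$. As $E(u_n)\to E(u)$, the $\dot H^{1/2}$ norms converge too. This proves Theorem~\ref{thm2}. \qed

\section{Proof of the main bootstrap, Lemma~\ref{lem:boot}}

We take $|t_1|$ small and $n$ large in terms of $\delta$. Then every positive power of $\tau$ that occurs is negligible compared with $\delta^{10}$, both pointwise and in the norms $\|\cdot\|_{(r)}$.

\subsection{Consequences of the conservation laws}
By \eqref{B3}, Sobolev's inequality and scaling, $\|\epsilon\|_{L^p}\lesssim\tau^{1-4/p}$. H\"older's inequality then gives
\begin{equation}\label{rough}
\||\epsilon|^3\|_{-1}+\int\jp y^{-2}|\epsilon|^3\lesssim\tau^{11/4},\qquad \|1_{|y|>\tau^{-1/8}}\,\epsilon\|_\loc\lesssim\tau^{1+\frac1{100}}.
\end{equation}
Interpolating between the last two bounds in \eqref{B3}, we also have
\begin{equation}\label{outer}
\big\||\epsilon^\sharp|^2\epsilon^\sharp-|z_n|^2z_n\big\|\lesssim\tau^{1/4},\qquad \big|\|\epsilon^\sharp\|_{L^4}^4-\|z_n\|_{L^4}^4\big|\lesssim\tau^{1/10}.
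\end{equation}

\begin{lemma}\label{lem:cons}
We have
\begin{gather*}
\|\epsilon^\sharp-z_n\|_{H^{1/2}}^2\lesssim\delta+\varrho^2,\qquad \|\Pi\epsilon\|\lesssim\tau^2(1+\varrho^2),\\
\|\cR\|_{2/3}\lesssim\tau^2\varrho(\delta^{1/2}+\varrho).
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{prof}, $E'(Q_b)=-Q_b+ib\Lambda Q_b+O(b^2\jp y^{-2})$. Using \eqref{dec} and \eqref{rough}, we obtain
\begin{equation}\label{EP}
\begin{aligned}
E(u_n)&=\frac{e_1b^2}{2\lambda}-\frac{(\epsilon,Q_b)_r}\lambda+E(\epsilon^\sharp)+O(\varrho^2+\tau^{1/2}),\\
P(u_n)&=-\frac2\lambda(\epsilon,iQ_b')_r+P(\epsilon^\sharp).
\end{aligned}
\end{equation}
By \eqref{B1}, the first two terms in the energy add up to $2e_1+O(\delta+\varrho^2)$. So \eqref{lim} and \eqref{outer} give
\[
\|D^{1/2}\epsilon^\sharp\|^2-\|D^{1/2}z_n\|^2=O(\delta+\varrho^2).
\]
Let $d=\|D^{1/2}(\epsilon^\sharp-z_n)\|$. By compactness there is $\nu=\nu(\delta)$ with $\|P_{>\nu}z_n\|_{H^{1/2}}\le\delta$ for all $n$. Therefore
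\[
|(D^{1/2}(\epsilon^\sharp-z_n),D^{1/2}z_n)|\le\delta d+C\nu\tau^{1/3}.
\]
Expanding $d^2$ proves the first bound.

The momentum identity now gives $|(\epsilon,iQ_b')_r|\lesssim\tau^2(1+\varrho^2)$. The same bound holds for $(\epsilon,Q_b)_r$ by \eqref{B1}. Replacing $Q_b$ by $Q$ in these pairings and in \eqref{dec} costs $O(\tau^2\varrho)$. This bounds $\Pi\epsilon$.

Finally, let $g=\jp y^{-2/3}\epsilon$. Splitting $\epsilon$ with $\theta_1(D)$, we find
\[
\|g\|_{H^{1/2}}\lesssim\|\epsilon\|_\loc+\lambda^{1/2}\|D^{1/2}P_{>1/\lambda}\epsilon^\sharp\|\lesssim\tau(\delta^{1/2}+\varrho).
\]
Since $\|\cR\|_{2/3}\lesssim\|g\|_{L^4}^2\lesssim\|g\|\,\|g\|_{H^{1/2}}$, the last bound follows.
\end{proof}

\subsection{Modulation estimates}

\begin{lemma}\label{lem:mod}
We have $|m|\lesssim\tau^2(1+\varrho^2)$ and $|x_c|\lesssim\tau^3$. The left side of \eqref{B1} is $O(\delta^2)$.
\end{lemma}

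\begin{proof}
\textbf{Step 1. The equations for the parameters.}
Differentiate the conditions in \eqref{dec} and use \eqref{eps}. The coefficient matrix of $m$ is a small perturbation of an invertible matrix. Since $\cX$ is invariant under $iL$, the terms linear in $\epsilon$ are $O(\|\Pi\epsilon\|+\tau\|\epsilon\|_\loc)$. The other terms are $O(\tau^2\varrho^2+\tau^{11/4})$. This proves the bound on $m$. Integrating $(x_c)_t=m_3$ and using \eqref{B2} gives the bound on $x_c$.

In the equation obtained from $(\epsilon,i\Lambda Q_b)_r=0$, the linear term equals $(\epsilon,Q_b)_r+O(\tau^3\varrho)$ by \eqref{scal}. The coefficient of $m_1$ is $-e_1+O(\tau(1+\varrho))$, and those of $m_2,m_3,m_4$ are $O(\tau(1+\varrho))$. Hence
\begin{equation}\label{m1}
|m_1+2\eta|\lesssim|\fd|+\tau^2\varrho^2+\tau^{5/2}.
\end{equation}

\textbf{Step 2. The exchange of mass.}
We compute $\partial_sN(\epsilon)$ from \eqref{eps} and Lemma~\ref{lem:N}.
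\begin{itemize}
\item The term $-iL\epsilon$ contributes nothing.
\item The terms $-i(L_b-L)\epsilon$, $-b\Lambda\epsilon$ and $\mathcal G\epsilon$ contribute $O(\tau^3\varrho^2)$.
\item The function $\mathcal GQ_b-m_1\partial_bQ_b+\Psi_b$ lies in $\cK$ up to an error $O((\tau|m|+\tau^3)\jp y^{-2})$. It contributes $O(\tau^{7/2})$.
\item The term $i|\epsilon|^2\epsilon$ enters only through $B$, and contributes $O(\tau^{7/2})$ by \eqref{rough}.
\item The term $i\cR$ contributes $O(\|\cR\|_{2/3}\|\epsilon\|_\loc)=O(\tau^3(\varrho^2+\varrho^3))$.
\end{itemize}
Conservation of mass says that $2\fd+N(\epsilon)+M(Q_b)$ is constant. Since $\fd(0)=O_n(\eta^{4/3})$, we obtain
\[
|\fd(t)|\lesssim\delta^2\eta+\tau^4+\int_t^0\tau(\varrho^2+\varrho^3+\tau^{1/2})\,dt'.
\]
Note that $\int_{-\infty}^{t'}\tau^{-3}dt\lesssim\tau(t')^{-2}$. So \eqref{B2}, \eqref{m1} and Fubini's theorem give
\begin{equation}\label{dini}
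\sup\frac{|\fd|}{\tau^2}+\int_{t_*}^0\frac{|m_1+2\eta|}{\tau^3}\,dt\lesssim\delta^2.
\end{equation}

\textbf{Step 3. Integration.}
Let $\mathcal J=(b^2+4\eta)/\lambda$, so that $\mathcal J(0)=4$. Then
\[
\mathcal J_t=\frac{2b(m_1+2\eta)}{\lambda^2}-\frac{\mathcal Jm_2}\lambda,\qquad b_t=-\frac{\mathcal J}2+\frac{m_1+2\eta}\lambda,\qquad \lambda_t=m_2-b.
\]
Integrating these in turn with \eqref{dini}, we get $\mathcal J=4+O(\delta^2)$, then $b=-2t+O(\delta^2\tau)$, and then $\lambda=\tau^2(1+O(\delta^2))$.
\end{proof}

\subsection{Local bounds}
We now compare $\epsilon$ with the approximate radiation. The intervals $[t_n,0]$ and $[t_*,t_n]$ are treated in turn. If $t_*\ge t_n$, only $[t_*,0]$ is needed.

\textbf{Step 1. Choice of the approximate radiation.}
On $[t_n,0]$ take $U=\tilde z_n^\circ$, $V=0$ and $\Phi=0$. Since $z_n(0)=Dz_n(0)=0$, we have $|\tilde z_n(t,x)|=O_n(t^2+|x|)$. So \eqref{R1} holds with
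\[
\|U\|_{-4}+\|F_1\|+\|F_2\|=O_n(\tau^3).
\]
Thus \eqref{R2} and \eqref{R3} hold there, with $\tau$ in place of $|t|$ and $\varepsilon=\delta^2$.

On $[t_*,t_n]$ we have $\lambda/t^2=1+O(\delta)$ and $t(\lambda/t^2)_t=O(\delta)$. By Lemma~\ref{lem:mod}, $|\lambda_t+b|\lesssim|t|^{3/2}$ and $|b_t|\lesssim1+\varrho^2$. Since $\|\varrho\|_{(4)}\le1$, the Cauchy--Schwarz inequality gives \eqref{adm}, with $C_0$ independent of $n$ and $\delta$.

Extend $\lambda/t^2$, as a $C^1$ function of $\log|t|$, beyond each endpoint. Use its value at the endpoint plus its slope there times a fixed smooth bump. The extension is admissible. Let $U,V,\Phi$ be given by Proposition~\ref{prop:rad} with $z=z_n$ and $\varepsilon=\delta^2$.

On both intervals, define
\[
w(s,y)=\big(e^{-i\gamma}U+e^{i\gamma}\overline V\big)(s,y+x_c/\lambda),\qquad \tilde\epsilon=\epsilon-w,\qquad \tilde\varrho=\|\tilde\epsilon\|/\tau.
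\]
We have $\tilde\varrho(0)\lesssim\eta^{1/2}$. By \eqref{R4}, the jump of $\tilde\varrho$ at $t_n$ is $O_n(|t_n|^{1/4})$.

\textbf{Step 2. The equation of the difference.}
By \eqref{R1} and $|b|+|x_c|/\lambda\lesssim\tau$,
\begin{gather*}
w_s=-iL_bw-b\Lambda w+\mathcal Gw+i\lambda(|z_n|^2z_n)^\flat+F_w,\\
\|F_w\|\lesssim\|F_1\|+\|F_2\|+|m_4|\,\|V\|+\tau\|(U,V)\|_{-4}.
\end{gather*}
Subtracting this from \eqref{eps} gives
\[
\tilde\epsilon_s=-iL_b\tilde\epsilon-b\Lambda\tilde\epsilon+\mathcal G\tilde\epsilon+k+F,\qquad k=\mathcal GQ-im_1S_1\in\cK.
\]
By \eqref{outer} and Lemma~\ref{lem:cons}, we have $\|F\|+\tau\|k\|\le\tau^2f$ with
\[
f\lesssim\varrho(\delta^{1/2}+\varrho)+\tau^{1/4}+\tau^{-2}\|F_w\|.
\]
Hence $\|f\|_{(2)}\lesssim\delta^{3/2}$, by \eqref{B2}, \eqref{R2} and \eqref{R3}.

In $\partial_s(N+bN_1)(\tilde\epsilon)$, the quadratic terms of orders $1$ and $b$ cancel by Lemma~\ref{lem:N}(3). Also $N(k,\tilde\epsilon)=0$. Therefore
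\[
|\partial_s(N+bN_1)(\tilde\epsilon)|\lesssim\tau^2f\|\tilde\epsilon\|+\tau^{3/2}\|\tilde\epsilon\|^2.
\]
Let $t_b\in\{0,t_n\}$ be the right endpoint of the interval. Integrating from $t_b$, we get
\begin{equation}\label{Nint}
\frac{N(\tilde\epsilon(t))}{\tau(t)^2}\lesssim\tau\tilde\varrho^2(t)+\frac{\tau(t_b)^2}{\tau(t)^2}\tilde\varrho(t_b)^2+\int_t^{t_b}\frac{\tau(t')^2}{\tau(t)^2}\big(f\tilde\varrho+\tau^{1/2}\tilde\varrho^2\big)\frac{dt'}{\tau(t')}.
\end{equation}

\textbf{Step 3. Improvement of \eqref{B2}.}
Put
\[
\varrho_1=\tau^{-1}\|\Phi\|_\loc,\qquad \varrho_2=\tau^{-17/12}\|(U,V)-\Phi\|_{-4}+\tau^{1/100}.
\]
On $|y|\le\tau^{-1/8}$, the local norm of $w$ is $O(\tau(\varrho_1+\varrho_2))$. On the complement, write $w=\epsilon-\tilde\epsilon$ and use \eqref{rough}. This gives
\[
\|w\|_\loc\lesssim\tau(\varrho_1+\varrho_2+\tau^{1/12}\tilde\varrho).
\]
By Lemma~\ref{lem:N}(1), $\|\tilde\epsilon\|\lesssim N(\tilde\epsilon)^{1/2}+\|\Pi\epsilon\|+\|w\|_\loc$. With Lemma~\ref{lem:cons}, we conclude that
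\begin{equation}\label{comp}
\tilde\varrho\lesssim\tau^{-1}N(\tilde\epsilon)^{1/2}+\varrho_1+\varrho_2,\qquad \varrho\lesssim\tilde\varrho+\varrho_1+\varrho_2.
\end{equation}
By \eqref{R2}, $\|\varrho_1+\varrho_2\|_{(2)}\lesssim\delta^2$.

Suppose that $\tilde\varrho(t_b)\lesssim\delta^{3/2}$. Integrate \eqref{Nint} against $dt/\tau$, use \eqref{comp}, and absorb the small terms. This gives $\|\tilde\varrho\|_{(2)}\lesssim\delta^{3/2}$. Inserting this in \eqref{Nint}, we obtain pointwise
\begin{equation}\label{pt}
N(\tilde\epsilon)\lesssim\tau\|\tilde\epsilon\|^2+\delta^3\tau^2,\qquad \tilde\varrho\lesssim\delta^{3/2}+\varrho_1+\varrho_2.
\end{equation}
The assumption on $\tilde\varrho(t_b)$ holds for $t_b=0$. On $[t_n,0]$ we have $\varrho_1=0$ and $\varrho_2\le\delta^2$. So \eqref{pt} and the bound on the jump show that it also holds for $t_b=t_n$.

Let $\varrho_0=\min(\tilde\varrho,\delta^{3/2})$. On all of $[t_*,0]$ we now have
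\begin{equation}\label{three}
\varrho\lesssim\varrho_0+\varrho_1+\varrho_2,\qquad \|\varrho_0\|_{(2)}+\|\varrho_0\|_{(4)}\lesssim\delta^{3/2}.
\end{equation}
By \eqref{B3}, $\varrho^4\lesssim\varrho_0^4+\varrho_1^4+\tau^{-2/p}\varrho_2^2$. Hence \eqref{R2} gives $\|\varrho\|_{(2)}+\|\varrho\|_{(4)}\lesssim\delta^{3/2}$.

\textbf{Step 4. Improvement of \eqref{B3}.}
By Calder\'on's commutator estimate \cite{Stein}, $[D,\jp y^{2/3}]$ is bounded on $L^2$. The term $i|\epsilon|^2\epsilon$ does not contribute to the derivative of $\|\epsilon\|^2_\loc$. So \eqref{eps} gives
\[
\big|\partial_s\|\epsilon\|_\loc^2\big|\lesssim\|\epsilon\|_\loc^2+\tau^{3/2}\|\epsilon\|_\loc.
\]
Thus $\varrho(s)\lesssim1+\varrho(s')$ whenever $|s-s'|\le1$.

On a unit interval of $s$ we have $\|g\|_{L^r(ds)}\lesssim\tau^{-1/r}\|g\|_{(r)}$. Use this with $r=p$ for $\varrho_1$, and with $r=2$ for the first term of $\varrho_2$. By \eqref{three} and \eqref{R2}, the mean of $\varrho$ over such an interval is $O(1+\delta^2\tau^{-1/p})$. Within distance one of the initial time, we use $\varrho(0)\le1$ instead. Hence
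\[
\varrho\lesssim1+\delta^2\tau^{-1/p}.
\]
This improves the first bound in \eqref{B3}. Lemma~\ref{lem:cons} gives $\|\epsilon^\sharp\|_{H^{1/2}}\lesssim1+\varrho$, which improves the second.

Finally, $\|w-z_n^\flat\|\lesssim\tau^{1/2}$ by \eqref{R3}, and $\|z_n^\flat\|_\loc\lesssim\|z_n^\flat\|_{L^4}\lesssim\tau^{1/2}$. So $\|\Pi\tilde\epsilon\|\lesssim\tau^{1/2}$. The first bound in \eqref{pt} then gives $\|\tilde\epsilon\|\lesssim\tau^{1/2}$, and therefore $\|\epsilon^\sharp-z_n\|\lesssim\tau^{1/2}$. Together with Lemmas~\ref{lem:cons} and \ref{lem:mod}, this proves Lemma~\ref{lem:boot}. \qed

\appendix
\section{On the linearized operator}\label{app}

Let $\sigma_3=\operatorname{diag}(1,-1)$, $\vec f=(f,\bar f)$ and $\cH=\sigma_3(D+1-\cV)$. The equation $f_s=-iLf$ becomes $i\partial_s\vec f=\cH\vec f$. The complexifications $\cK_\C$ and $\cX_\C$ are invariant under $\cH$ and orthogonal for the form $(\sigma_3\cdot,\cdot)$. On $\cK_\C$ the operator $\cH$ is nilpotent. On $\cX_\C$, \eqref{coer} gives
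\begin{equation}\label{coer2}
(\sigma_3\cH\Phi,\Phi)\ge c\|\Phi\|^2_{H^{1/2}}\qquad\text{for some }c\in(0,1).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:N}}
For $\Phi\in\cX_\C$ and $|\Re\zeta|\le c/2$, \eqref{coer2} gives $\|\Phi\|\lesssim\|(\cH-\zeta)\Phi\|$. For large $|\Im\zeta|$, the operator $\cH-\zeta$ is invertible by a Neumann series. So this strip lies in the resolvent set of $\cH|_{\cX_\C}$.

For $\zeta=c/2+i\xi$, let $R=(\cH-\zeta)^{-1}$ and $R^0=(\sigma_3(D+1)-\zeta)^{-1}$. Both have norm $O(\jp\xi^{-1})$ on $L^2$. The same is true on $L^2_{\pm1}$, because $[y,D]$ is bounded. Since $[D,\Lambda]=D$,
\[
[R,\Lambda]=-R-\zeta R^2-R\,\sigma_3(\cV+y\cV'-1)R,\qquad [\partial_y,R]=R\sigma_3\cV'R.
\]
So the commutators of $R$ and $R^0$ with $\Lambda$ and $\partial_y$, up to order two, obey the same bounds. Define
\[
\Sigma=\frac1\pi\,\mathrm{p.v.}\!\int R\,d\xi=\sigma_3+\frac1\pi\int R\sigma_3\cV R^0\,d\xi.
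\]
The last integral, and its commutators up to order two, map $L^2_{-1}$ to $L^2_1$.

On $\cK_\C$ we have $\Sigma=-1$. On $\cX_\C\cap H^{1/2}$, the operator $\cH$ is self-adjoint for the scalar product \eqref{coer2}, and $\Sigma=\operatorname{sgn}\cH$. Hence $\Sigma^2=1$, $\Sigma$ commutes with $\cH$, and $\sigma_3\Sigma$ is self-adjoint on $L^2$ and nonnegative on $\cX_\C$. Set
\[
N(f,g)=\tfrac12\Re(\sigma_3\Sigma\vec f,\vec g).
\]
For $k\in\cK$ we get $N(k,f)=-\frac12\Re(\sigma_3\vec k,\vec f)=0$. For $\Phi\in\cX_\C$, put $\Psi=\Sigma(1-\Pi)\sigma_3\Phi\in\cX_\C$. The Cauchy--Schwarz inequality gives
\[
\|\Phi\|^2=(\sigma_3\Sigma\Psi,\Phi)\lesssim\|\Phi\|\,(\sigma_3\Sigma\Phi,\Phi)^{1/2}.
\]
This proves (1).

Write the flow $f_s=-\Lambda f-iL_1f$ as $i\partial_s\vec f=\cH_1\vec f$. Then $\cH_1$ is $-i\Lambda$ plus a decaying potential, and $\sigma_3\cH_1$ is symmetric. The operator $C=[\Sigma,\cH_1]$ is bounded. It anticommutes with $\Sigma$, since $\Sigma^2=1$. Put
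\[
\Sigma_1=\frac1{2\pi}\int R\,C\Sigma\,R\,d\xi,\qquad N_1(f)=\tfrac12\Re(\sigma_3\Sigma_1\vec f,\vec f).
\]
Then $\Sigma_1$ and its commutators with $\Lambda$ and $\partial_y$ are bounded, and
\[
[\cH,\Sigma_1]=\tfrac12[C\Sigma,\Sigma]=C=-[\cH_1,\Sigma].
\]
If $\sigma_3\mathcal A$ is symmetric and $i\partial_s\Phi=\mathcal A\Phi$, then $\partial_s(\sigma_3S\Phi,\Phi)=i(\sigma_3[\mathcal A,S]\Phi,\Phi)$ for bounded $S$. Apply this with $S\in\{\Sigma,\Sigma_1\}$ and with $\mathcal A$ equal to $\cH$, $\cH_1$, $i\Lambda$, $i\partial_y$ or $\sigma_3$. This gives (2) and (3). \qed

\subsection{Proof of Lemma~\ref{lem:T}}
The kernel of $(D-\omega)^{-1}$ is $r_\omega(x)=\pi^{-1}\mathsf g(-\omega|x|)$, where
\[
\mathsf g(\zeta)=\int_0^\infty\frac{\cos\xi}{\xi+\zeta}\,d\xi=-\operatorname{Ci}(\zeta)\cos\zeta+\big(\tfrac\pi2-\operatorname{Si}(\zeta)\big)\sin\zeta.
\]
This function is bounded on $\{|\zeta|\ge1,\ \Im\zeta\ge0\}$. Let $g(\omega)=-\pi^{-1}(\log(-\omega)+\gamma_E)$, where $\gamma_E$ is Euler's constant. For all $x\neq0$,
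\begin{equation}\label{green}
\begin{gathered}
r_\omega(x)=g(\omega)-\frac{\log|x|}\pi-\frac{\omega|x|}2+O(|\omega x|^{5/4}),\\
|r_\omega(x)-g(\omega)|\lesssim1+|\log|x||.
\end{gathered}
\end{equation}
Let $v=\cV^{1/2}$ and $\se=v\one$. Since $|v|\lesssim\jp y^{-2}$, Hilbert--Schmidt bounds give, on $L^2$,
\[
M(\omega):=1-vR_0(\omega)v=M_0-g(\omega)\,\se\otimes\se-\omega M_1+O(|\omega|^{5/4}).
\]
Here $M_0$ is self-adjoint and $1-M_0$ is compact. Also $M_1=v\operatorname{diag}(T_1,-(D+2)^{-2})v$, where $T_1$ has kernel $-|x|/2$.

Suppose that $\phi\perp\se$ and $M_0\phi=a\se$. Then $J=v\phi$ belongs to $L^2_2$ and $\int J_1=0$. The functions $U=a+D^{-1}J_1$ and $V=(D+2)^{-1}J_2$ satisfy $U-a,V\in H^1$ and $\phi=v(U,V)$, and they solve \eqref{thr}. So $a\ne0$ is possible only if $Q$ is resonant.

If $a=0$ and $\phi\ne0$, then $\Phi=(U,V)$ satisfies $\cH\Phi=\Phi$, and so lies in $\cX_\C$. Therefore
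\[
(M_1\phi,\phi)=\|U\|^2-\|V\|^2=(\sigma_3\cH\Phi,\Phi)>0.
\]
Thus $M_1$ is positive definite on the finite-dimensional space $\mathcal N=\ker M_0\cap\se^\perp$.

On $\mathcal N^\perp$, the operator $A(g)=M_0-g\,\se\otimes\se$ is invertible for nonreal $g$. By the analytic Fredholm theorem, it is invertible for some real $g_0$. Let $\phi_*=A(g_0)^{-1}\se$, $a_*=(\phi_*,\se)$ and $d=g-g_0$. Then
\[
A(g)^{-1}=A(g_0)^{-1}+\frac{d\,\phi_*\otimes\phi_*}{1-a_*d},\qquad A(g)^{-1}\se=\frac{\phi_*}{1-a_*d}.
\]
For large $|g|$, it follows that
\[
\|A(g)^{-1}\|\lesssim|g|,\qquad \|A(g)^{-1}\se\|\lesssim1,\qquad |(A(g)^{-1}\se,\se)|\lesssim1/|g|.
\]
If $a_*=0$, then $M_0\phi_*=\se$ with $\phi_*\perp\se$, so $Q$ is resonant. If $a_*\neq0$, then $\|A(g)^{-1}\se\|\lesssim1/|g|$.

On $\mathcal N\oplus\mathcal N^\perp$, the off-diagonal blocks of $M(\omega)$ are $O(\omega)$, and the first diagonal block has an inverse of norm $O(1/|\omega|)$. Its Schur complement is $A(g(\omega))+O(\omega)$. So $M(\omega)$ is invertible for small $\omega$, with $\|M(\omega)^{-1}\|\lesssim1/|\omega|$. The $\mathcal N^\perp$ component of $M(\omega)^{-1}\se$ is $A(g)^{-1}\se+O(|\omega g|)$. Its $\mathcal N$ component is bounded by a constant times the norm of the $\mathcal N^\perp$ component.

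Set $\sT=1+R_0vM^{-1}v$. Then $v\sT=M^{-1}v$, so $\sT\Xi$ solves the required equation and $\int(\cV\sT\one)_1=(M^{-1}\se,\se)$. By the second line of \eqref{green}, $R_0J$ is a multiple of $\one$ plus a function of local norm $O(\|J\|_2)$. Hence every $\Phi=a\one+R_0J$ satisfies
\[
\|\Phi\|_\loc\lesssim\|v\Phi\|+\|J\|_2.
\]
Applying this to $(\sT-1)\Xi$ and to $\sT\one$ gives the stated bounds. \qed

\subsection{Proof of Lemma~\ref{lem:nores}}
Suppose that \eqref{thr} has a solution with $U-1,V\in H^1$. Taking real and even parts, we may assume that $U$ and $V$ are real and even. The source $J=\cV(U,V)$ satisfies $J,yJ,yJ'\in L^2$ and $\hat J_1(0)=0$. Taking Fourier transforms shows that $yU',yV'\in H^1$.

Let $W=U^2+UV+V^2$. Pair \eqref{thr} with $(U,V)$, and then with $(yU',yV')$. This gives
\[
\|D^{1/2}U\|^2+\|D^{1/2}V\|^2+2\|V\|^2=2\int Q^2W,\qquad \|V\|^2=\int(yQ^2)'W.
\]
Put $f=U+V$ and $g=U-V$. Since $3f^2+g^2=4W$, these two identities say that $\mathbf H(f+ig)=0$. The system \eqref{thr} gives $L_+f=g$ and $L_-g=f$. Hence $(f,Q)=0$ and $(g,\Lambda Q)=0$.

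We now correct $f+ig$ along the symmetry directions, as Merle and Rapha\"el do for NLS \cite{MR}. The form $\mathbf H$ is given by the operators $\mathcal L_\pm=[L_\pm,\Lambda]$, which satisfy
\[
\mathcal L_+\Lambda Q=L_+\Lambda^2Q+\Lambda Q,\qquad \mathcal L_-Q=L_-\Lambda Q.
\]
Let $A=\|\Lambda Q\|^2$, and define $a_1,a_2$ by $(f,\Lambda Q)=a_1A$ and $(g,\Lambda^2Q)=-a_2A$. Then
\begin{gather*}
(\mathcal L_+\Lambda Q,\Lambda Q)=2A,\qquad (\mathcal L_+\Lambda Q,f)=(a_1-a_2)A,\\
(\mathcal L_-Q,Q)=0,\qquad (\mathcal L_-Q,g)=a_1A.
\end{gather*}
The function $\varphi=f-a_1\Lambda Q+i(g-a_2Q)$ is orthogonal to $Q$, $\Lambda Q$, $i\Lambda Q$ and $i\Lambda^2Q$, and
\[
\mathbf H(\varphi)=-2a_1(a_1-a_2)A+2a_1^2A-2a_1a_2A=0.
\]
There are even logarithmic cutoffs, with values in $[0,1]$, that converge to $1$ locally uniformly and whose $\dot H^{1/2}$ norms tend to zero. So Theorem~\ref{thm:park} extends to even functions in $\C+H^{1/2}$. It gives $\varphi=0$, which contradicts $\varphi\in1+i+L^2$. \qed

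\end{document}
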